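\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Second order Riesz transforms and a monotonicity formula]
{Second order Riesz transforms on multiply--connected Lie groups
and a monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$ estimate of Arcozzi, Domelevo and
Petermichl for second order Riesz transforms on the product of a discrete
abelian group and a compact connected Lie group. The integral of
Burkholder's function is monotone along a pair of heat equations, one
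forward and one backward. This follows from one integration by parts and a
difference of squares. No stochastic process, martingale inequality or dual
Bellman function is needed.

We also prove the sharpness of the constant $p^*-1$, and show that it fails
in one of the cases in which it has been asserted.
\end{abstract}

\maketitle

\section{Introduction}

The constant $p^*-1$, where $p^*=\max\{p,p/(p-1)\}$, was found by
\textsc{Burkholder} \cite{Bu84,Bu88} as the best $L^p$ bound for martingale
transforms. \textsc{Ba\~nuelos--Wang} \cite{BW} carried his inequalities
over to singular integrals through the representation of
\textsc{Gundy--Varopoulos} \cite{GV}. With the heat extensions of
\textsc{Petermichl--Volberg} \cite{PV}, \textsc{Nazarov--Volberg} \cite{NV}
obtained the bound $p^*-1$ for $R_1^2-R_2^2$ in the plane, and
\textsc{Geiss--Montgomery-Smith--Saksman} \cite{GMS} showed it to be sharp.
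Compact Lie groups were treated by \textsc{Ba\~nuelos--Baudoin} \cite{BB},
discrete abelian groups by \textsc{Domelevo--Petermichl} \cite{DP}, and
products of the two by \textsc{Arcozzi--Domelevo--Petermichl} \cite{ADP}.

\medskip

This article gives an elementary proof of the estimate of \cite{ADP}. The
idea is easiest to see on a torus. Let $L=\operatorname{div}A\nabla$ with
$\|A\|\le1$, and let $u,v$ be the heat extensions of $f$ and
$L\Delta^{-1}f$. Since $\Delta v=Lu$, the heat equation for $v$ can be
rewritten as a backward equation, $\partial_tv=2Lu-\Delta v$. If $U$ is a
function of two variables with Hessian form $H$, an integration by parts
then gives
\[
 \frac{\mathrm d}{\mathrm dt}\int U(u,v)=\int\sum_j\Big(
 H\big[0,\partial_jv-(A\nabla u)_j\big]
 -H\big[\partial_ju,(A\nabla u)_j\big]\Big).
\]
Take for $U$ Burkholder's function with $p\le2$. The second term has the
right sign by his concavity inequality. So has the first, because $U$ is
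also \emph{convex in its second variable}. Hence
$\int U(f,L\Delta^{-1}f)\le0$, which implies the estimate. A discrete
direction only replaces $H$ by its average over a segment.

\medskip

Earlier proofs follow one of two routes. The probabilistic one
\cite{BM,BB,AB,ADP} writes the operator as the projection of a stochastic
integral. In the presence of jumps it then invokes the theorem of
\textsc{Wang} \cite{Wa} on c\`adl\`ag martingales. The deterministic one
\cite{NV,DP} proves a bilinear embedding by means of a dual Bellman
function. That function is either extracted from Burkholder's theorem or
obtained by a separate construction, as in \cite{BGO}. The argument below
needs neither the stochastic integral nor the dual function.

\medskip

Several ingredients are borrowed. The function $U$ and the formula for its
Hessian are Burkholder's \cite{Bu88}, and the way we smooth $U$ is standard
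\cite{Wa}. Integrating a Hessian along the edges of the Cayley graph comes
from \cite{DP}. Monotonicity under the heat flow is the usual tool for dual
Bellman functions, see \textsc{Carbonaro--Dragi\v{c}evi\'c} \cite{CD}, and
was recently applied to a quasiconvexity problem by
\textsc{Bruno--Pasqualotto} \cite{BP}. Our lower bound is a compressed form
of the argument of \cite{GMS}, which combines the lacunary substitution of
\textsc{Bourgain} \cite{Bo} with an extremal martingale of Burkholder's
type. To our knowledge, the new point is Lemma~\ref{L:mono}, which applies
Burkholder's own function directly to $f$ and its transform.

\medskip

Two recent results go in other directions. The norm of the
Beurling--Ahlfors transform has been found by a variational method
\cite{Iw}, and certain off-diagonal transforms on the lattice are estimated
in \cite{DP26}. We use neither.

\subsection{Differential operators and Riesz transforms}

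\mbox{}

\paragraph{Derivatives}
Let $\G=\G_x\times\G_y$. Here $\G_x$ is a discrete abelian group with
generators $g_1,\dots,g_m$, and $\G_y$ is a compact connected Lie group
with a biinvariant metric and orthonormal left-invariant fields
$Y_1,\dots,Y_n$. Either factor may be trivial. Let $\mu$ be the Haar
measure of $\G$. Put
\[
 X_i^+f(x,y)=f(x+g_i,y)-f(x,y),\qquad X_i^-f(x,y)=f(x,y)-f(x-g_i,y),
\]
so that $(X_i^+)^*=-X_i^-$ and $Y_j^*=-Y_j$. Our gradient is
\[
 \nabla=(D_1,\dots,D_{m+n})=(X_1^+,\dots,X_m^+,Y_1,\dots,Y_n).
\]
Given complex numbers $\alpha^x_i$ and $\alpha^y_{jk}$, let $A$ be the
block diagonal matrix
$\operatorname{diag}(\alpha_i^x)\oplus(\alpha^y_{jk})$, let $\|A\|$ be its
operator norm, and set
\[
 \Delta=-\nabla^*\nabla,\qquad
 L=-\nabla^*A\nabla
 =\sum_i\alpha_i^xX_i^-X_i^++\sum_{j,k}\alpha^y_{jk}Y_jY_k .
\]
The matrix of \cite{ADP} lists each $\alpha_i^x$ twice and has the same
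norm. Because $\G_x$ is abelian and the metric is biinvariant, $\Delta$
commutes with $X_i^\pm$ and $Y_j$.

\paragraph{Riesz transforms}
Let $L^p_0$ be the space of $L^p$ functions of mean zero if $\G_x$ is
finite, and all of $L^p$ otherwise. Then $L^2_0=(\ker\Delta)^\perp$, and
$\mathbf R=\nabla(-\Delta)^{-1/2}$ is an isometry on $L^2_0$. We let
$\mathbf R$ vanish on $\ker\Delta$. The second order Riesz transform is
\[
 R_\alpha^2=L(-\Delta)^{-1}=-\mathbf R^*A\,\mathbf R .
\]
It is bounded on $L^2$, and its adjoint is the transform with matrix $A^*$.
We write $R_r^2=-D_r^*D_r(-\Delta)^{-1}$ for the square in one direction.

\subsection{Main results}

The main result is the estimate of \cite[Theorem~2]{ADP}.

\begin{theorem}\label{T:main}
For $1<p<\infty$ and $f\in L^p(\G,\C)$,
\[
 \|R_\alpha^2f\|_p\le\|A\|\,(p^*-1)\,\|f\|_p .
\]
\end{theorem}

In \cite{ADP}, and again in \cite{DOP}, the constant is stated to be sharp
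when $n+d\ge2$, where $d$ counts the infinite components of $\G_x$. We read
this as in \cite{DP}: whenever $d$ is mentioned, $\G_x$ is the direct
product of the cyclic groups generated by the $g_i$, and $d$ of these are
infinite. The statement needs a correction when $n=d=1$.

\begin{theorem}\label{T:sharp}
\textup{(i)} Let $n\ge2$ or $d\ge2$. The difference of the squares $R_r^2$
in two continuous directions, or in two infinite discrete directions, has
norm $p^*-1$ on $L_0^p$ for every $1<p<\infty$.

\textup{(ii)} Let $n=d=1$. Then $p^*-1$ is the least constant for which
Theorem~\ref{T:main} holds for all lengths of the circle $\G_y$. For a
fixed length, however, $\|R_\alpha^2\|_{L^p\to L^p}\le C_\G\|A\|$ with
$C_\G$ independent of $p$, so the constant is not sharp when $p^*$ is
large.
\end{theorem}

The same method gives the real-valued estimate \cite[Theorem~3]{ADP}. For
$a<b$, the Choi constant $\mathfrak C_{a,b,p}$ \cite{Ch,BO} is the least
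$C$ such that
$\|\sum_{k\ge0}c_k\zeta_k\|_p\le C\|\sum_{k\ge0}\zeta_k\|_p$
for all finite real martingale difference sequences $(\zeta_k)$ and all
predictable $(c_k)$ with values in $[a,b]$.

\begin{theorem}\label{T:choi}
If $A$ is real symmetric and $aI\le A\le bI$, then
$\|R_\alpha^2f\|_p\le\mathfrak C_{a,b,p}\|f\|_p$ for all
$f\in L^p_0(\G,\R)$, $1<p<\infty$.
\end{theorem}

\subsection{Heat extensions}

Let $\cS$ be the space of functions on $\G$ with
$\sum_x\|f(x,\cdot)\|_{C^k(\G_y)}<\infty$ for every $k$. It is contained in
$L^1\cap L^\infty$ and dense in $L^p$ for $p<\infty$. The semigroup
$P_t=e^{t\Delta}$ is the product of the exponential of a bounded difference
operator and the heat semigroup of $\G_y$. Hence it preserves $\cS$, and
$t\mapsto P_tf$ is $C^1$ with values in $\cS$ when $f\in\cS$.

\begin{lemma}\label{L:heat}
For $f\in\cS$ and $0\le t\le T$ put
\[
 u(t)=P_tf,\qquad v(t)=-\int_t^{2T-t}LP_\tau f\dd\tau .
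\]
Then
\begin{equation}\label{E:system}
 \partial_tu=\Delta u,\qquad \partial_tv=2Lu-\Delta v .
\end{equation}
Moreover $v(T)=0$, and $v(0)\to-R_\alpha^2f$ in $L^2$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Add the identities $\partial_tv=LP_tf+LP_{2T-t}f$ and
$\Delta v=LP_tf-LP_{2T-t}f$. Next, $v(0)=-R_\alpha^2(f-P_{2T}f)$, and
$P_{2T}f$ converges in $L^2$ to an element of $\ker\Delta$.
\end{proof}

\section{The monotonicity formula and Burkholder's function}

Let $\K$ be $\R$ or $\C$, and regard $\K^2$ as a real Euclidean space. For
a smooth $U:\K^2\to\R$, we write $U'(w)$ for the gradient, $H_w$ for the
Hessian matrix, and $H_w[h,k]$ for the second derivative at $w$ in the
direction $(h,k)$.

\begin{lemma}\label{L:mono}
Let $A$ have entries in $\K$. Suppose that for all $w\in\K^2$, $k\in\K$ and
$h\in\K^{m+n}$,
\begin{equation}\label{E:hyp}
 H_w[0,k]\ge0\qquad\text{and}\qquad\sum_rH_w[h_r,(Ah)_r]\le0 .
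\end{equation}
If $u,v\in C^1([0,T];\cS)$ are $\K$-valued and solve \eqref{E:system}, then
\[
 E(t)=\int_\G\big(U(u(t),v(t))-U(0,0)\big)\dd\mu
\]
is nondecreasing.
\end{lemma}

\begin{proof}
Put $w=(u,v)$, $h=\nabla u$, $k=\nabla v$ and $\tilde h=Ah$. Since $U'(w)$
and its $y$-derivatives are bounded and $u,v\in\cS$, we may differentiate
under the integral and integrate by parts:
\[
 E'(t)=\int_\G U'(w)\cdot(\Delta u,\,2Lu-\Delta v)\dd\mu
 =-\int_\G\sum_rD_r\big(U'(w)\big)\cdot(h_r,\,2\tilde h_r-k_r)\dd\mu .
\]
By the chain rule,
$D_r(U'(w))=\int_0^1H_{w_r}(h_r,k_r)\dd\theta$, where
$w_r=w+\theta(h_r,k_r)$ in a discrete direction and $w_r=w$ in a continuous
one. The vectors $(h_r,k_r)$ and $(h_r,2\tilde h_r-k_r)$ are the sum and
the difference of $(h_r,\tilde h_r)$ and $(0,k_r-\tilde h_r)$. As $H_{w_r}$
is symmetric,
\[
 E'(t)=\int_\G\int_0^1\sum_r\Big(H_{w_r}[0,k_r-\tilde h_r]
 -H_{w_r}[h_r,\tilde h_r]\Big)\dd\theta\dd\mu .
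\]
The point $w_r$ is the same for all $r$ in a given diagonal block of $A$.
Applying \eqref{E:hyp} to vectors supported in one block at a time gives
$E'(t)\ge0$.
\end{proof}

\paragraph{Burkholder's function}
Let $1<p\le2$ and $K=p^*-1=1/(p-1)$. For $\rho,\sigma\ge0$ and
$s=\rho+\sigma$ define
\[
 F(\rho,\sigma)=\tfrac1p(\sigma-K\rho)s^{p-1}=\tfrac1ps^p-K\rho s^{p-1}.
\]
For $\eps>0$ and $\xi,\eta\in\C$, put
$U_\eps(\xi,\eta)=F\big(\sqrt{|\xi|^2+\eps^2},\sqrt{|\eta|^2+\eps^2}\big)$.

\begin{lemma}\label{L:burk}
If $\|A\|\le1$, then $U_\eps$ satisfies \eqref{E:hyp}. Moreover,
\begin{equation}\label{E:major}
 \tfrac1p\big(\sigma^p-K^p\rho^p\big)\le p^{2-p}F(\rho,\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho,\sigma$ be the two square roots, and let dots denote derivatives
along a line with direction $(h,k)\in\C^2$. Then
$(\rho\dot\rho)\dot{}=|h|^2$ and $(\sigma\dot\sigma)\dot{}=|k|^2$. Also
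$\ddot\rho\ge0$ and $|\dot\sigma|\le|k|$. We have
\[
 \dot U_\eps=s^{p-2}(\sigma\dot\sigma-\rho\dot\rho)-(K-1)s^{p-1}\dot\rho .
\]
Differentiate again, using $(K-1)(p-1)=2-p$ and
$\sigma\dot\sigma-\rho\dot\rho+s\dot\rho=\sigma\dot s$:
\[
 H[h,k]=s^{p-2}\big(|k|^2-|h|^2\big)-(2-p)\sigma s^{p-3}\dot s^2
 -(K-1)s^{p-1}\ddot\rho .
\]
Thus $H[h,k]\le s^{p-2}(|k|^2-|h|^2)$, and summing gives the second
condition in \eqref{E:hyp}. If $h=0$, then $\ddot\rho=0$ and
$\dot s^2\le|k|^2$. Since $(2-p)\sigma\le s$, the first condition follows.

Both sides of \eqref{E:major} vanish at $\sigma=K\rho$, that is, at
$\sigma=s/p$. The $\sigma$-derivative of the right side minus the left side
is $\sigma\big((s/p)^{p-2}-\sigma^{p-2}\big)$. It is nonpositive for
$\sigma<K\rho$ and nonnegative for $\sigma>K\rho$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T:main}}

By homogeneity, duality and density, we may assume that $\|A\|=1$,
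$1<p\le2$ and $f\in\cS$. Take $u,v$ from Lemma~\ref{L:heat}.
Lemmas~\ref{L:mono} and~\ref{L:burk} give $E(0)\le E(T)$ for $U=U_\eps$.
On bounded sets the $U_\eps$ are Lipschitz, uniformly in $\eps\le1$, and
$u(t),v(t)\in L^1\cap L^\infty$. Letting $\eps\to0$, dominated convergence
yields
\[
 \int_\G F(|f|,|v(0)|)\dd\mu\le\int_\G F(|P_Tf|,0)\dd\mu\le0 .
\]
By \eqref{E:major}, $\|v(0)\|_p\le K\|f\|_p$. As $T\to\infty$,
Lemma~\ref{L:heat} and Fatou's lemma give
$\|R_\alpha^2f\|_p\le K\|f\|_p$.\qed

\subsection{Proof of Theorem \ref{T:sharp}}

Let $C$ be the norm in (i), or a constant valid for all circles in (ii). We
must show that $C\ge p^*-1$.

\paragraph{Scaling}
We first claim that, for some $N\ge2$,
\begin{equation}\label{E:eucl}
 \|(\partial_1^2-\partial_2^2)\phi\|_p\le C\|\Delta\phi\|_p
 \qquad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
Apply the bound on $\G$ to $f=\Delta\Phi\in L^p_0$, with $\Phi$ as follows.
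\begin{itemize}
\item If $n\ge2$, take $N=n$ and
$\Phi(x,\exp\sum t_jY_j)=\mathbf 1_{\{x=0\}}\,\delta^2\phi(t/\delta)$.
In these coordinates $Y_j$ has smooth coefficients and equals $\partial_j$
at $t=0$.
\item If $d\ge2$, take $N=d$ and $\Phi=\delta^{-2}\phi(\delta x)$ for
$x\in\Z^d$, constant in the other variables.
\item If $n=d=1$, take $N=2$ and $\Phi=\delta^{-2}\phi(\delta x,\delta y)$
for $x\in\Z$, with $y$ in a circle long enough to contain the support.
\end{itemize}
In the $N$ directions concerned, $-D_r^*D_r\Phi$ equals the corresponding
rescaled second derivative of $\phi$ up to $O(\delta)$. In all other
directions it is $O(\delta)$. The errors live on a set whose measure is
comparable to that of the support of $\Phi$. Letting $\delta\to0$ gives
\eqref{E:eucl}.

\paragraph{Oscillation}
Fix $\lambda>1$, $\kappa=\lambda^{-p}$ and an integer $J$. Let $\beta$ be a
smooth function on $\R/\Z$ with mean $\kappa$, and choose a periodic
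$\gamma$ with $\gamma''=\beta-\kappa$. For $\nu=\pm\lambda$ and
$\theta\in(\R/\Z)^J$ put
\[
 \psi_r(\theta)=\beta(\theta_1)\cdots\beta(\theta_{r-1})\gamma(\theta_r),
 \qquad S_\nu=\sum_{r=1}^J\nu^r\,\partial_{\theta_r}^2\psi_r .
\]
Fix a nonzero $\chi\in C_c^\infty(\R^N)$ and define
\[
 \phi(t)=\chi(t)\sum_{r=1}^J\nu^rM^{-2r}\psi_r(\Theta),\qquad
 \Theta=\theta+(Mt_2,\,M^2t_1,\,M^3t_2,\,M^4t_1,\dots).
\]
As $M\to\infty$, only the terms in which both derivatives fall on $\gamma$
survive. So, uniformly in $t$ and $\theta$,
\[
 \Delta\phi=\chi\,S_\nu(\Theta)+O(1/M),\qquad
 (\partial_1^2-\partial_2^2)\phi=\chi\,S_{-\nu}(\Theta)+O(1/M).
\]
Integrate the $p$th power of \eqref{E:eucl} over $\theta$ and let
$M\to\infty$. This gives $\|S_{-\nu}\|_p\le C\|S_\nu\|_p$. By
approximation, the same holds for $\beta=\mathbf 1_{[0,\kappa)}$.

For this $\beta$, the set where $j$ is the first index with
$\beta(\theta_j)=0$ has measure $\kappa^{j-1}(1-\kappa)$. On it,
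\[
 S_\nu=(1-\kappa)(\nu+\dots+\nu^{j-1})-\kappa\nu^j
 =\frac{1-\kappa\nu}{\nu-1}\,\nu^j+O(1),
\]
with constants independent of $j$ and $J$. The set where there is no such
index has measure $\kappa^J$, and there $S_\nu=O(\lambda^J)$. Since
$\kappa\lambda^p=1$,
\[
 \|S_\nu\|_p=\Big(J\,\frac{1-\kappa}{\kappa}\Big)^{1/p}
 \Big|\frac{1-\kappa\nu}{\nu-1}\Big|+O(1).
\]
Letting $J\to\infty$ for both signs of $\nu$, we find
\[
 C\ge\max\{Q,1/Q\},\qquad
 Q=\frac{1-\lambda^{1-p}}{\lambda-1}\cdot\frac{\lambda+1}{1+\lambda^{1-p}} .
\]
As $\lambda\downarrow1$ we have $Q\to p-1$. Hence $C\ge p^*-1$.

\paragraph{A fixed circle}
Let $n=d=1$, and let $g_1$ be the generator of infinite order. Then
$\G=\Z\times\mathbb H$, where $\mathbb H$ is the product of a finite group
and a circle. Let $\Pi$ be the average over $\mathbb H$, and $q_t$ the heat
kernel of $\mathbb H$ with respect to its Haar probability measure. On
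every $L^p$ we have $\|P_t(I-\Pi)\|\le\|q_t-1\|_1$, which is at most $2$
and decays exponentially. So
\[
 B=(-\Delta)^{-1}(I-\Pi)=\int_0^\infty P_t(I-\Pi)\dd t
\]
is bounded on $L^p$ uniformly in $p$. On the range of $\Pi$ we have
$L=\alpha_1^x\Delta$. In general
$L=\alpha^y_{11}\Delta+\sum_i(\alpha_i^x-\alpha^y_{11})X_i^-X_i^+$.
Therefore
\[
 R_\alpha^2=-\alpha_1^x\Pi-\alpha_{11}^y(I-\Pi)
 +\sum_i(\alpha_i^x-\alpha_{11}^y)X_i^-X_i^+B ,
\]
and each operator on the right is bounded uniformly in $p$.\qed

\subsection{Proof of Theorem \ref{T:choi}}

Only the special function changes. Write
$\mathfrak C=\mathfrak C_{a,b,p}$. Following Burkholder (see also
\cite{BO}), define on $\R^2$
\[
 U(\xi,\eta)=\sup\mathbb E\Big(\big|\eta+\textstyle\sum c_k\zeta_k\big|^p
 -\mathfrak C^p\big|\xi+\sum\zeta_k\big|^p\Big).
\]
The supremum runs over finite sequences of simple martingale differences of
mean zero and predictable $c_k\in[a,b]$. Clearly
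$U\ge|\eta|^p-\mathfrak C^p|\xi|^p$, and $U$ is convex in $\eta$. For
$c\in[a,b]$, the definition of $\mathfrak C$ gives $U(\xi,c\xi)\le0$.
Splicing two sequences after a two-valued first step shows that $U$ is
concave along lines of slope $c$. Every line of slope $a$ meets the line
$\eta=b\xi$, so $U$ is finite. Being concave in two independent directions,
it is locally Lipschitz.

Let $U_\eps$ be a mollification of $U$. Its Hessian satisfies
$H_w[0,1]\ge0$, and $H_w[1,c]\le0$ for $c\in[a,b]$. If $(e_r)$ is an
orthonormal eigenbasis of $A$ with eigenvalues $\lambda_r$, then
\[
 \sum_rH_w[h_r,(Ah)_r]=\sum_r(h\cdot e_r)^2H_w[1,\lambda_r]\le0 .
\]
So \eqref{E:hyp} holds. Take a real $f\in\cS\cap L^2_0$, and add
$aP_{2T-t}f$ to the function $v$ of Lemma~\ref{L:heat}. Then
\eqref{E:system} still holds, $v(0)$ still tends to $-R_\alpha^2f$ in
$L^2$, and now $v(T)=aP_Tf$. Lemma~\ref{L:mono} and the limit $\eps\to0$
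give
\[
 \|v(0)\|_p^p-\mathfrak C^p\|f\|_p^p\le\int_\G U(f,v(0))\dd\mu
 \le\int_\G U(P_Tf,aP_Tf)\dd\mu\le0 .
\]
We conclude by Fatou's lemma and density.\qed

\subsection{Relation with the stochastic representation}

Nothing above uses the representation \cite[Theorem~1]{ADP}, but it
explains the function $v$. We recall the argument of \cite{GV,ADP} in our
notation. Let $Z_t$ be the process with generator $\Delta$. It jumps by
$\pm g_i$ at the times of independent rate one Poisson processes
$N^{i,\pm}$, and is driven in $y$ by $\sqrt2\sum_jY_j\circ\mathrm dW^j$,
with $W$ a Brownian motion. Start it from the invariant measure $\mu$, so
that the underlying measure is $\sigma$-finite. By It\^o's formula, the
martingale $u(T-t,Z_t)$ has differential
\[
 \sum_{i,\pm}\pm X_i^\pm u\dd(N_t^{i,\pm}-t)+\sqrt2\sum_jY_ju\dd W_t^j ,
\]
with the integrands evaluated at $(T-t,Z_{t-})$. Multiply the jump
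integrands by $\alpha_i^x$ and the vector $(Y_ju)_j$ by $(\alpha^y_{jk})$,
and call $M^\alpha_t$ the resulting martingale, started at $0$. For
$g\in\cS$, It\^o's isometry gives
\[
 \mathbb E\,M_T^\alpha\,\overline{g(Z_T)}
 =2\int_0^T(A\nabla P_tf,\nabla P_tg)\dd t=(v(0),g).
\]
Thus $\mathbb E(-M_T^\alpha\mid Z_T=\cdot\,)=R_\alpha^2(f-P_{2T}f)$. Both
sides are continuous in $f\in L^2$, and the limit $T\to\infty$ is the
representation of $R_\alpha^2f$. Lemma~\ref{L:mono} works with this
conditional expectation directly. Convexity of $U$ in its second variable
takes the place of Jensen's inequality.

\begin{thebibliography}{99}

\bibitem{Iw} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher
integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors
transform}, arXiv:2609.28311.

\bibitem{AB} D. Applebaum, R. Ba\~nuelos, \emph{Martingale transforms and
L\'evy processes on Lie groups}, Indiana Univ. Math. J. 63 (2014).

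\bibitem{ADP} N. Arcozzi, K. Domelevo, S. Petermichl, \emph{Second order
Riesz transforms on multiply-connected Lie groups and processes with
jumps}, Potential Anal. 45 (2016); arXiv:1507.04940.

\bibitem{BB} R. Ba\~nuelos, F. Baudoin, \emph{Martingale transforms and
their projection operators on manifolds}, Potential Anal. 38 (2013).

\bibitem{BGO} R. Ba\~nuelos, T. Ga{\l}\c{a}zka, A. Os\c{e}kowski, \emph{A
dual approach to Burkholder's $L^p$ estimates}, Bull. Lond. Math. Soc. 53
(2021).

\bibitem{BM} R. Ba\~nuelos, P. J. M\'endez-Hern\'andez, \emph{Space-time
Brownian motion and the Beurling--Ahlfors transform}, Indiana Univ. Math.
J. 52 (2003).

\bibitem{BO} R. Ba\~nuelos, A. Os\c{e}kowski, \emph{Martingales and sharp
bounds for Fourier multipliers}, Ann. Acad. Sci. Fenn. Math. 37 (2012).

\bibitem{BW} R. Ba\~nuelos, G. Wang, \emph{Sharp inequalities for
martingales with applications to the Beurling--Ahlfors and Riesz
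transforms}, Duke Math. J. 80 (1995).

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which
martingale difference sequences are unconditional}, Ark. Mat. 21 (1983).

\bibitem{BP} G. Bruno, F. Pasqualotto, \emph{Quasiconvexity for the
Dacorogna--Marcellini energy}, arXiv:2608.06367.

\bibitem{Bu84} D. L. Burkholder, \emph{Boundary value problems and sharp
inequalities for martingale transforms}, Ann. Probab. 12 (1984).

\bibitem{Bu88} D. L. Burkholder, \emph{Sharp inequalities for martingales
and stochastic integrals}, Ast\'erisque 157--158 (1988).

\bibitem{CD} A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Functional calculus
for generators of symmetric contraction semigroups}, Duke Math. J. 166
(2017).

\bibitem{Ch} K. P. Choi, \emph{A sharp inequality for martingale transforms
and the unconditional basis constant of a monotone basis in $L^p(0,1)$},
Trans. Amer. Math. Soc. 330 (1992).

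\bibitem{DOP} K. Domelevo, A. Os\c{e}kowski, S. Petermichl, \emph{Various
sharp estimates for semi-discrete Riesz transforms of the second order},
arXiv:1701.04106.

\bibitem{DP} K. Domelevo, S. Petermichl, \emph{Sharp $L^p$ estimates for
discrete second order Riesz transforms}, Adv. Math. 262 (2014).

\bibitem{DP26} K. Domelevo, S. Petermichl, \emph{The sharp $L^p$ bound for
the imaginary part of the Beurling--Ahlfors operator on the lattice},
arXiv:2609.13573.

\bibitem{GMS} S. Geiss, S. Montgomery-Smith, E. Saksman, \emph{On singular
integral and martingale transforms}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{GV} R. F. Gundy, N. Th. Varopoulos, \emph{Les transformations de
Riesz et les int\'egrales stochastiques}, C. R. Acad. Sci. Paris 289
(1979).

\bibitem{NV} F. Nazarov, A. Volberg, \emph{Heat extension of the Beurling
operator and estimates for its norm}, St. Petersburg Math. J. 15 (2004).

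\bibitem{PV} S. Petermichl, A. Volberg, \emph{Heating of the
Ahlfors--Beurling operator: weakly quasiregular maps on the plane are
quasiregular}, Duke Math. J. 112 (2002).

\bibitem{Wa} G. Wang, \emph{Differential subordination and strong
differential subordination for continuous-time martingales and related
sharp inequalities}, Ann. Probab. 23 (1995).

\end{thebibliography}

\end{document}
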